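\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Nodal solutions without flows]
{Nodal solutions of sublinear-type Dirichlet problems: short proofs without flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study sign-changing solutions of
\[
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
with $f$ odd and $f(s)/s$ decreasing for $s>0$. Bonheure, Moreira dos Santos, Parini, Tavares and Weth found a nodal solution at the mountain pass level and one of least energy. They showed that the two levels may differ, and that for $f\in C^1$ they agree in radial domains, where least energy nodal solutions are axially symmetric and nonradial. We give short proofs of these results under the original hypotheses, using only direct minimization and linear elliptic theory. No gradient flow, deformation lemma or Ekeland principle is needed.
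\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq2$, be a bounded $C^{1,1}$ domain, with Dirichlet eigenvalues $\lambda_1<\lambda_2\leq\dots$ and eigenfunctions $\varphi_1,\varphi_2,\dots$ This paper concerns the problem
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta u=f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Write $a(s)=f(s)/s$, and let $a_0$ and $a_\infty$ be its possibly infinite limits at $0$ and $\infty$. The hypotheses, labelled as in \cite{BMPTW}, are:
\begin{itemize}
\item[(A1)] $f$ is continuous and odd;
\item[(A2)] $a$ is strictly decreasing on $(0,\infty)$;
\item[(A3')] $a_0>\lambda_2$;
\item[(A4)] $a_\infty<\lambda_1$.
\end{itemize}
They cover $f(s)=|s|^{p-1}s$ for $0<p<1$, and $f(s)=\lambda(s-|s|^{p-1}s)$ for $p>1$, $\lambda>\lambda_2$. A \emph{solution} is always a weak solution in $H^1_0(\Omega)\cap L^\infty(\Omega)$, and it is \emph{nodal} if it changes sign. With $F(s)=\int_0^sf$ and $\|v\|^2=\int_\Omega|\nabla v|^2$, the energy of $v\in H^1_0(\Omega)$ is
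\[
I(v)=\frac12\|v\|^2-\int_\Omega F(v),
\]
understood as $+\infty$ when $F(v)\notin L^1(\Omega)$. Its minimizers are $\pm w$, where $w$ is the positive solution. Let $\Gamma$ be the set of continuous paths from $-w$ to $w$ in $H^1_0(\Omega)$, and put
\[
c_0=\min I,\qquad c_{mp}=\inf_{\gamma\in\Gamma}\sup_{\gamma}I,\qquad
c_{nod}=\inf\{I(u):\ u\text{ is a nodal solution}\}.
\]

The main existence result of Bonheure, Moreira dos Santos, Parini, Tavares and Weth \cite[Theorems 4.2 and 4.6]{BMPTW} says that $c_{mp}$ and $c_{nod}$ are both attained by nodal solutions. It is Theorem \ref{thm:existence} below. We also reprove their comparison of the two levels \cite[Theorems 5.1, 6.1, 6.4 and 6.5]{BMPTW}. The levels differ on thin dumbbells (Theorem \ref{thm:dumbbell}). For $f\in C^1$, a least energy nodal solution has Morse index at most one, and index one forces $c_{nod}=c_{mp}$ (Theorem \ref{thm:morse}). This happens in balls and annuli, where such a solution is nonradial and foliated Schwarz symmetric (Theorem \ref{thm:radial}). The complementary analysis of the Allen--Cahn equation near $\lambda_2$ in \cite[Section 7]{BMPTW} is not treated here.

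The simplifications are the following. To get $c_{mp}<0$, the argument in \cite{BMPTW} combines hidden convexity with the mountain pass description of $\lambda_2$. We take the segment $[-w,w]$ and go around the origin on a small half circle. One explicit gradient step, applied to almost optimal paths, then produces the solution, so the mountain pass theorem is not invoked. On the dumbbell, we replace energy barriers on spheres and Ekeland's principle by minimization over a convex cone. The $C^1$ gradient flow, its invariant sets and its basins of attraction are replaced by one polygon of subsolutions and a second half circle. Finally, a single identity for the vector $\int_\Omega x\,u\,dx$ gives the axis, the symmetry and the strict angular monotonicity at once.

We close with the origin of the ingredients and some related work. From \cite{BMPTW} we keep the truncation, the use of Hopf's lemma to isolate $w$, the dumbbell, the angular derivative, and the plan of leaving a nodal solution along its first eigenfunction and polarizing the resulting path. Uniqueness of $w$ is due to Brezis and Oswald \cite{BO}; we derive it from Picone's inequality. Lemma \ref{lem:step} is a special case of the mountain pass principle \cite{AR}, and small displacements of almost optimal paths are familiar from its proof via Ekeland's principle \cite{MW}. Monotone iteration is classical \cite{S}. So is the idea of bypassing a critical point of index at least two; see \cite{H}, and \cite{CGGM} for Allen--Cahn type equations. The test function for radial solutions comes from Aftalion and Pacella \cite{AP}, and the link between reflection inequalities and foliated Schwarz symmetry from \cite{B,BWW}. Everything we need from these works is proved below. Least energy nodal solutions for other nonlinearities are obtained in \cite{IT}, and the isolation of $w$ on rougher domains, for pure powers, in \cite{BDF}. The scheme of \cite{BMPTW} has recently been adapted to an indefinite problem in \cite{CSS}.

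\section{Truncation and the positive solution}\label{sec:positive}

Let $C^1_0=\{v\in C^1(\overline\Omega):v=0\text{ on }\partial\Omega\}$ and $\kappa\geq0$. We use three standard linear facts, see \cite[Chapters 3 and 7--9]{GT}.
\begin{itemize}
\item[(L1)] The Dirichlet inverse $(-\Delta+\kappa)^{-1}$ preserves order and is bounded from $L^q$ to $W^{2,q}$ for $2\leq q<\infty$. For $q>N$, the space $W^{2,q}$ embeds compactly in $C^1(\overline\Omega)$. By bootstrap, if $v\in H^1_0(\Omega)$ and $|\Delta v|\leq C(1+|v|)$, then $v\in C^1_0\cap W^{2,q}$ for all $q<\infty$.
\item[(L2)] Let $v\in W^{2,q}$, $q>N$, satisfy $v\geq0$, $v\not\equiv0$ and $(-\Delta+\kappa)v\geq0$ in a domain. Then $v>0$. If the domain is $\Omega$ and $v\in C^1_0$, then also $\partial_\nu v<0$ on $\partial\Omega$.
\item[(L3)] For bounded $V$, a first Dirichlet eigenfunction of $-\Delta+V$ in a bounded domain, that is, a minimizer of the Rayleigh quotient, has no interior zero.
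\end{itemize}
We also use that $v\mapsto|v|$ and truncations are continuous maps of $H^1_0$.

In this section (A3') may be weakened to $a_0>\lambda_1$. Let $s_f=\sup\{s>0:f(s)>0\}\in(0,\infty]$ and $Ts=\max\{-s_f,\min\{s,s_f\}\}$. If $s_f=\infty$, then $T$ is the identity. Otherwise $f(s_f)=0$ and $f<0$ on $(s_f,\infty)$. In both cases $(F\circ T)'=f\circ T$ and $F\circ T\geq F$, and (A4) gives $|f(Ts)|\leq C+\theta|s|$ with $0<\theta<\lambda_1$. Hence
\[
J(v)=\frac12\|v\|^2-\int_\Omega F(Tv)
\]
is $C^1$, coercive and weakly lower semicontinuous on $H^1_0(\Omega)$, and
\begin{equation}\label{eq:IJ}
I(Tv)\leq J(v)\leq I(v).
\end{equation}
Its gradient is $\nabla J(v)=v-Av$, where $Av=(-\Delta)^{-1}f(Tv)$ is continuous from $L^2$ to $H^1_0$.

If $u$ is a solution or a critical point of $J$, testing its equation with $u-Tu$ gives $\|u-Tu\|^2\leq0$, so $u=Tu$. In view of (L1), \emph{the solutions of \eqref{eq:P} are exactly the critical points of $J$; they lie in $C^1_0$, and $I=J$ at each of them.}

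\begin{proposition}\label{prop:w}
There is a solution $w>0$ with the following properties.
\begin{itemize}
\item[(i)] Every solution satisfies $|u|\leq w$, and is nodal unless it is $0$ or $\pm w$.
\item[(ii)] The only minimizers of $J$, and of $I$, are $\pm w$. Moreover $c_0<0$.
\item[(iii)] There is $C>0$ such that $|\phi|\leq C\|\phi\|_{C^1}\,w$ for all $\phi\in C^1_0$.
\end{itemize}
\end{proposition}

\begin{proof}
A nontrivial solution $u\geq0$ has $-\Delta u=f(Tu)\geq0$, so (L2) applies to it. Since $J(|v|)=J(v)$, there is a minimizer $w\geq0$ of $J$. As $a_0>\lambda_1$, we have $J(w)\leq I(\eps\varphi_1)<0$ for small $\eps>0$. Thus $w>0$ and $\partial_\nu w<0$. So $w\geq c\operatorname{dist}(\cdot,\partial\Omega)$ for some $c>0$, which gives (iii).

Testing the equation of $w$ with $\zeta^2/w$, where $\zeta\in C^\infty_c(\Omega)$, yields
\[
\int_\Omega a(w)\zeta^2=\int_\Omega\Big(|\nabla\zeta|^2-\Big|\nabla\zeta-\frac\zeta w\nabla w\Big|^2\Big)\leq\|\zeta\|^2 .
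\]
Since $a(w)\geq0$, Fatou's lemma extends the inequality to all $\zeta\in H^1_0(\Omega)$. If $u$ is a solution and $\zeta=(u-w)^+\not\equiv0$, then (A2) gives the contradiction
\[
\|\zeta\|^2=\int_{\{u>w\}}\big(a(u)u-a(w)w\big)\zeta<\int_\Omega a(w)\zeta^2 .
\]
So $u\leq w$, and likewise $-u\leq w$. Any other positive solution could play the role of $w$ here, and therefore equals $w$. This proves (i).

If $v$ minimizes $J$, so does $|v|$. Hence $|v|=w$, and $v=\pm w$ because $\Omega$ is connected. As $I\geq J$ with equality at $\pm w$, (ii) follows.
\end{proof}

If $\gamma\in\Gamma$, then $T\circ\gamma\in\Gamma$. So \eqref{eq:IJ} also shows that
\begin{equation}\label{eq:cJ}
c_{mp}=\inf_{\gamma\in\Gamma}\max_\gamma J .
\end{equation}

\section{Existence of sign-changing solutions}

\begin{theorem}\label{thm:existence}
Assume (A1), (A2), (A3') and (A4). There is a solution with energy $c_{mp}$, and every such solution is nodal. The level $c_{nod}$ is attained, and
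\[
c_0<c_{nod}\leq c_{mp}<0 .
\]
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:levels}
We have $c_0<c_{mp}<0$.
\end{lemma}

\begin{proof}
1) Every path in $\Gamma$ meets the hyperplane $\{v:\int_\Omega v=0\}$. The minimum of $J$ on this hyperplane is attained, and not at $\pm w$. Hence $c_{mp}>c_0$.

\smallbreak
\noindent 2) By (A2), $F(ts)\geq t^2F(s)$ for $|t|\leq1$. Thus $I(tw)\leq t^2I(w)<0$ for $0<|t|\leq1$, and it only remains to get around the origin.

Since $\|w\|^2=\int_\Omega a(w)w^2<a_0\int_\Omega w^2$, we can choose $\mu\in(\lambda_2,a_0)$ such that the quadratic form $Q(v)=\|v\|^2-\mu\int_\Omega v^2$ is negative at $w$. Pick $\psi\neq0$ in $\operatorname{span}\{\varphi_1,\varphi_2\}$ which is $Q$-orthogonal to $w$. Then $Q(\psi)<0$, so $w$ and $\psi$ span a plane $P\subset C^1_0$ on which $Q$ is negative definite. As $F(s)\geq\mu s^2/2$ for small $|s|$, we have $I\leq Q/2<0$ on a small circle around $0$ in $P$. Replace the part of the segment $[-w,w]$ inside this circle by a half circle. The result is a path in $\Gamma$ on which $\max I<0$.
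\end{proof}

\begin{lemma}\label{lem:step}
Let $\gamma_n\in\Gamma$ satisfy $\max_{\gamma_n}J\leq c_{mp}+n^{-2}$. Then there are points $v_n$ on $\gamma_n$ which, along a subsequence, converge in $H^1_0(\Omega)$ to a solution with energy $c_{mp}$.
\end{lemma}

\begin{proof}
The gradient of $J$ vanishes at $\pm w$, so the path $\gamma_n-\frac1n\nabla J(\gamma_n)$ belongs to $\Gamma$. By \eqref{eq:cJ} there is a point $v_n$ on $\gamma_n$ such that, with $p_n=\nabla J(v_n)$,
\begin{equation}\label{eq:step}
J(v_n-p_n/n)\geq c_{mp}\geq J(v_n)-n^{-2}.
\end{equation}
By coercivity $(v_n)$ is bounded. Along a subsequence, $v_n\to u$ in $L^2$, so $Av_n\to Au$ in $H^1_0$ and $(p_n)$ is bounded. By \eqref{eq:step} and the mean value theorem, there is $z_n$ between $v_n$ and $v_n-p_n/n$ with
\[
\langle\nabla J(z_n),p_n\rangle\leq 1/n .
\]
Since $\|z_n-v_n\|\to0$, we have $\nabla J(z_n)-p_n=(z_n-v_n)-(Az_n-Av_n)\to0$. Therefore $\|p_n\|^2\leq o(1)$, and $v_n=p_n+Av_n\to Au$ in $H^1_0$. So $u=Au$ is a solution, and \eqref{eq:step} gives $J(u)=c_{mp}$.
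\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Lemma \ref{lem:step} provides a solution with energy $c_{mp}$. By Lemma \ref{lem:levels}, such a solution differs from $0$ and $\pm w$, so it is nodal. Hence $c_{nod}\leq c_{mp}<0$.

Take nodal solutions $u_n$ with $I(u_n)\to c_{nod}$. Since $|u_n|\leq w$, by (L1) a subsequence converges in $C^1_0$ to a solution $u$ with $I(u)=c_{nod}$. In particular $u\neq0$. By Proposition \ref{prop:w}(iii), all functions close to $w$ in $C^1_0$ are positive, so $u\neq\pm w$. Thus $u$ is nodal, and $c_{nod}>c_0$.
\end{proof}

\section{Dumbbells on which the levels differ}

\begin{theorem}\label{thm:dumbbell}
Assume (A1), (A2) and $a_0>0\geq a_\infty$. Then there are smooth bounded domains on which (A3') and (A4) hold and $c_{nod}<c_{mp}$.
\end{theorem}

\begin{proof}
Take congruent balls $B_1,B_2$ with disjoint closures and $\lambda_1(B_i)<a_0$, and let $w_1,w_2$ be their positive solutions. Set $D=B_1\cup B_2$. Join the balls by thin tubes to get smooth domains $\Omega_k\supset D$, contained in a fixed ball $B$, with $|\Omega_k\setminus D|\to0$. Condition (A4) holds on every bounded domain, and $\lambda_2(\Omega_k)\leq\lambda_1(B_1)<a_0$. We extend functions by zero to $B$ and put $\ell_i(v)=\int_{B_i}v$. By Proposition \ref{prop:w}, the minimum $c_*$ of $J$ on $H^1_0(D)$ is attained exactly at the four functions $\pm w_1\pm w_2$.

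We claim that, for large $k$,
\begin{equation}\label{eq:wall}
J(v)>c_*+1/k\qquad\text{for all $v\in H^1_0(\Omega_k)$ with $\ell_1(v)\ell_2(v)=0$.}
\end{equation}
Otherwise, by coercivity, a sequence of counterexamples with $k\to\infty$ converges weakly in $H^1_0(B)$ to some $v$. This limit vanishes a.e.\ outside the two balls, so $v\in H^1_0(D)$. Also $J(v)\leq c_*$ and $\ell_1(v)\ell_2(v)=0$. But $\ell_1\ell_2\neq0$ at the four minimizers, and the claim follows.

Fix such a $k$. Since $\ell_1$ vanishes somewhere on each path in $\Gamma$, we get $c_{mp}\geq c_*+1/k$. Now let $u$ minimize $J$ on the closed convex cone $\{v\in H^1_0(\Omega_k):\ell_1(v)\geq0\geq\ell_2(v)\}$. Then $J(u)\leq J(w_1-w_2)=c_*$, so \eqref{eq:wall} gives $\ell_1(u)>0>\ell_2(u)$. Thus $u$ changes sign and, being interior to the cone, is a solution. Hence $c_{nod}\leq c_*<c_{mp}$.
\end{proof}

\section{Morse index and symmetry}

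In this section we assume (A1), (A2), (A3'), (A4) and $f\in C^1(\R)$. For a solution $u$, let $\mu_1<\mu_2\leq\dots$ be the Dirichlet eigenvalues of $L=-\Delta-f'(u)$, with orthogonal eigenfunctions $\phi_i\in C^1_0$ and $\phi_1>0$. The Morse index $m(u)$ counts the negative $\mu_i$. We fix $\kappa\geq0$ such that $h(s)=f(s)+\kappa s$ is nondecreasing for $|s|\leq2\|w\|_\infty$.

Following \cite{BMPTW}, we call $u$ \emph{of mountain pass type} if there is a continuous path $\gamma:[-1,1]\to C^1_0$ with
\begin{equation}\label{eq:path}
\gamma(\pm1)=\pm w,\quad\gamma(0)=u,\quad|\gamma(t)|\leq w,\quad I(\gamma(t))<I(u)\ \text{ for }t\neq0 .
\end{equation}

\begin{theorem}\label{thm:morse}
Let $u$ be a nodal solution with $I(u)=c_{nod}$. Then $m(u)\leq1$. If $m(u)=1$, then $u$ is of mountain pass type and $c_{nod}=c_{mp}$.
\end{theorem}

\begin{proof}
We may assume $\mu_1<0$. Call $v$ a subsolution if $-\Delta v\leq f(v)$. In that case $I'(v)\phi\leq0$ for $0\leq\phi\in C^1_0$, so $I$ is nonincreasing along an increasing segment of subsolutions.

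\smallbreak
\noindent 1) As $t\to0$,
\[
-\Delta(u+t\phi_1)-f(u+t\phi_1)=t\phi_1\big(\mu_1+o(1)\big),
\]
with $o(1)$ uniform in $\Omega$. Take $\eps>0$ so small that this is negative for $0<t\leq\eps$ and, by Proposition \ref{prop:w}(iii), that $v_0:=u+\eps\phi_1\leq2w$. Then $I$ decreases strictly on the segment from $u$ to the subsolution $v_0$.

Define $v_{n+1}=(-\Delta+\kappa)^{-1}h(v_n)$. By (A2), $(-\Delta+\kappa)(2w)\geq h(2w)$. So if $v_n$ is a subsolution with $|v_n|\leq2w$, then (L1) gives $v_n\leq v_{n+1}\leq2w$. Moreover, every $v$ on the segment $[v_n,v_{n+1}]$ is again a subsolution, because
\[
(-\Delta+\kappa)v\leq h(v_n)\leq h(v).
\]
By induction, the polygon $v_0,v_1,v_2,\dots$ is nondecreasing, and $I\leq I(v_0)<c_{nod}$ on it.

The bounded monotone sequence $h(v_n)$ converges in every $L^q$, $q<\infty$. By (L1), $v_n$ converges in $C^1_0$ to a solution $v_\infty\geq u$. This solution is positive somewhere, and is not nodal since $I(v_\infty)<c_{nod}$. Hence $v_\infty=w$. The polygon $u,v_0,v_1,\dots$, completed by its limit, is therefore a monotone path from $u$ to $w$ in $C^1_0$.

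Apply the same construction to $-u$ and change signs. This joins $u$ to $-w$ through $u-\eps\phi_1$. Together the two halves give a path as in \eqref{eq:path}. Thus $c_{mp}\leq c_{nod}$, and the levels are equal.

\smallbreak
\noindent 2) Suppose that also $\mu_2<0$. By Taylor's formula, for small $\eps$ we have $I<I(u)$ on the half circle $u+\eps(\phi_1\cos\alpha+\phi_2\sin\alpha)$, $0\leq\alpha\leq\pi$. Substitute it for the segment $[u-\eps\phi_1,u+\eps\phi_1]$ in the path above. The new path has $\max I<c_{nod}=c_{mp}$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:radial}
Let $\Omega$ be a ball or an annulus centered at $0$.
\begin{itemize}
\item[(i)] Every nodal solution has $m(u)\geq1$, and a radial one has $m(u)\geq2$.
\item[(ii)] We have $c_{nod}=c_{mp}$. Every nodal solution with $I(u)=c_{nod}$ is nonradial and of mountain pass type.
\item[(iii)] For such a solution, $b=\int_\Omega x\,u(x)\,dx$ is nonzero. The value $u(x)$ depends only on $|x|$ and the angle between $x$ and $b$, and is strictly decreasing in this angle. In particular, $u$ is foliated Schwarz symmetric.
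\end{itemize}
\end{theorem}

\begin{proof}
For a unit vector $\xi$, let $\Omega_\xi=\{x\in\Omega:x\cdot\xi>0\}$. This set is connected.

\smallbreak
\noindent 1) Let $u$ be a nonradial solution. Then some $z=x_i\partial_ju-x_j\partial_iu$ is nontrivial. It belongs to $H^1(\Omega)\cap C(\overline\Omega)$, vanishes on $\partial\Omega$, and satisfies $Lz=0$ and $\int_\Omega z=0$. So $0$ is an eigenvalue with a sign-changing eigenfunction, and $\mu_1<0$ by (L3).

Now let $u$ be radial and nodal. Its maximum and minimum are attained inside $\Omega$, at radii which we label so that $0\leq r_1<r_2$. The function $\partial_1u=u'(|x|)x_1/|x|$ is nontrivial in $U=\{r_1<|x|<r_2,\ x_1>0\}$, vanishes on $\partial U$, and satisfies $L\partial_1u=0$. Hence $z=\chi_U\partial_1u$ lies in $H^1_0(\Omega_{e_1})$, and the form $Q_u(z)=\int_\Omega(|\nabla z|^2-f'(u)z^2)$ vanishes at $z$. If $Q_u$ were nonnegative on $H^1_0(\Omega_{e_1})$, then $z$ would be a first eigenfunction of $L$ in $\Omega_{e_1}$ vanishing for $|x|>r_2$, against (L3). So $Q_u$ is negative at some element of $H^1_0(\Omega_{e_1})$, and at its mirror image in $H^1_0(\Omega_{-e_1})$. Thus $m(u)\geq2$.

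This proves (i), and (ii) follows from Theorems \ref{thm:existence} and \ref{thm:morse}.

\smallbreak
\noindent 2) Let $u$ be as in (ii) and $\gamma$ as in \eqref{eq:path}. Fix $\xi$, let $\sigma$ be the reflection in $\xi^\perp$, and consider the polarization
\[
v^\xi=\tfrac12(v+v\circ\sigma)+\tfrac12\sign(x\cdot\xi)\,|v-v\circ\sigma| .
\]
Since $v-v\circ\sigma$ has zero trace on $\xi^\perp$, the map $v\mapsto v^\xi$ is continuous on $H^1_0(\Omega)$. At almost every pair $x,\sigma x$ it either keeps or swaps the values of $(v,|\nabla v|)$, so it preserves $I$. It fixes $\pm w$, because $w$ is radial by uniqueness.

Hence $\gamma^\xi\in\Gamma$, and $J\leq I\leq c_{mp}$ on this path. By Lemma \ref{lem:step} with $\gamma_n=\gamma^\xi$, the path contains a solution with energy $c_{mp}$. By \eqref{eq:path}, this can only be $u^\xi$. Put $d=u-u\circ\sigma$. In $\Omega_\xi$ we have $|d|=u^\xi-u^\xi\circ\sigma$, and so
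\[
(-\Delta+\kappa)|d|=h(u^\xi)-h(u^\xi\circ\sigma)\geq0 .
\]
By (L2), $d$ is everywhere positive, everywhere negative, or identically zero in $\Omega_\xi$.

\smallbreak
\noindent 3) The identity
\[
b\cdot\xi=\int_{\Omega_\xi}(x\cdot\xi)\,d(x)\,dx
\]
now shows that $\sign d=\sign(b\cdot\xi)$ throughout $\Omega_\xi$, where $\sign0=0$. Given distinct $x,y\in\Omega$ with $|x|=|y|$, take $\xi=(x-y)/|x-y|$. Then $x\in\Omega_\xi$ and $\sigma x=y$, so
\[
\sign\big(u(x)-u(y)\big)=\sign\big(b\cdot x-b\cdot y\big).
\]
Since $u$ is nonradial, $b\neq0$, and this equality is statement (iii).
\end{proof}

\end{document}
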